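\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage,times,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\VO}{\mathrm{VO}}
\newcommand{\robs}{\mathcal{R}^{\mathrm{obs}}}
\newcommand{\run}{\mathcal{R}^{\mathrm{unobs}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The value of observability: what is it worth to see a customer arrive?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller commits to a path of prices for one item, and an impatient buyer chooses when to purchase. If the seller sees the buyer arrive, she can start a markdown at that moment. Otherwise her prices must follow the calendar. The value of observability, introduced by Correa, Pizarro and Vulcano, is the largest possible ratio between her optimal revenues in the two cases. It was known to lie between $1.136$ and $4.911$.

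We determine this constant to within three percent: it lies between $2.32$ and $2.38$. The upper bound comes from a periodic schedule of nested sales, in which shallow markdowns are frequent and deep ones are rare. The schedule needs no information about the arrival time. The lower bound holds against all price paths, and equals $\exp\int_0^\infty \frac{h\,dh}{(1+h)(e^h-1)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Models of markdown pricing often assume that the buyer is present when the markdown begins. A seller who is more patient than the buyer can then use time to price discriminate. She starts high and lowers the price gradually, so that a buyer with a high value purchases early and a buyer with a low value waits. An online store that recognizes a visitor can do exactly this, by sending him a sequence of improving offers that starts with his first visit. A store that displays one public price cannot. Some of its customers arrive just after a sale has ended and have to wait for the next one. Others arrive at the bottom of a sale and receive a discount that they did not need.

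Correa, Pizarro and Vulcano~\cite{CPV20,CPV24} asked how much this costs the seller. They defined the \emph{value of observability} ($\VO$) as the worst-case ratio between the optimal revenue of a seller who observes the arrival time and that of a seller who does not. The worst case is over all value distributions, arrival distributions and discount rates. They proved that $\VO\le 4.911$ and gave an example with ratio $1.136$. These bounds leave the size of the effect open: observing arrivals might add at most $14\%$ to the revenue, or it might multiply the revenue by almost five.

Our results are as follows.
\begin{itemize}
\item {\bf Nested sales.} Any markdown for an observed buyer can be turned into a periodic price path that loses a factor of less than $2.38$. The path repeatedly runs initial pieces of the markdown. With a random starting point, the guarantee holds for every arrival time. (Theorem~\ref{thm:upper})

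\item {\bf A nearly matching lower bound.} There are instances on which every price path loses a factor arbitrarily close to
\[
C^*=\exp\left(\int_0^\infty \frac{h\,dh}{(1+h)(e^h-1)}\right)>2.32,
\]
or more. In particular, observing arrivals can more than double the revenue. (Theorem~\ref{thm:lower})
\end{itemize}
Thus $2.32<\VO<2.38$. We do not determine the exact constant.

Both proofs rest on one tradeoff. Selling to a given type more often shortens that type's wait, which the seller likes because she discounts the future. But each such sale takes time, and higher types who arrive during that time get the item too cheaply. Low types interfere with more of the market than high types do, so they should be served less often.

\paragraph{Related Work.}
Stokey~\cite{Stokey79} showed that a constant price is optimal when the two parties discount at the same rate. Landsberger and Meilijson~\cite{LM85} showed that falling prices can be profitable when the buyer is the less patient one. The closest work to ours is~\cite{CPV20,CPV24}, which to our knowledge has the best previous bounds on $\VO$. The upper bound there alternates a constant price with a truncated copy of the optimal markdown, and shifts the result at random. We use these ingredients too. What we add is a nested family of truncation points, chosen so that all buyer types have the same guarantee. The previous lower bound comes from solving a particular example, whereas ours uses a growing number of types and a charging argument.

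Periodic sales to buyers who accumulate over time go back to Conlisk, Gerstner and Sobel~\cite{CGS84}. Besbes and Lobel~\cite{BL15} found nested sales to be optimal in a model where buyers differ in how long they will wait. Nesting by powers of two is also familiar from inventory theory, notably from the work of Roundy~\cite{Roundy85}.

\section{Model \& Preliminaries}
\label{sec:prelim}
\paragraph{Basic Setup.} We use the model of~\cite{CPV24}. There is one item and one buyer. The buyer has a private value $v\ge0$ drawn from $F$, and arrives at an independent time $\tau\ge0$ drawn from $G$. Both parties discount exponentially. We choose the unit of time so that the seller's rate is $1$, and write $\mu>1$ for the buyer's rate. The seller commits to a \emph{price path}, which is a lower semicontinuous function $p:[0,\infty)\to[0,\infty)$.

\paragraph{Buyer behavior.} The buyer knows $p$. Among the times $t\ge\tau$ with $p(t)\le v$, he purchases at the earliest one that maximizes $e^{-\mu(t-\tau)}(v-p(t))$. We denote this time by $t_p(v,\tau)$. It exists by semicontinuity, unless the price always exceeds $v$. In that case we set $t_p(v,\tau)=\infty$, and the seller earns nothing.

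\paragraph{Revenue and the value of observability.} The revenue from an arrival at $\tau$, discounted to the time of arrival, is
\[
\Rev(p,\tau)=\E_v\left[e^{-(t_p(v,\tau)-\tau)}\,p(t_p(v,\tau))\right].
\]
A seller who observes the arrival starts her path at time $\tau$, and one who does not starts it at time $0$. Their optimal revenues are
\[
\robs=\E[e^{-\tau}]\cdot\sup_p \Rev(p,0),
\qquad
\run=\sup_p\E\left[e^{-\tau}\Rev(p,\tau)\right].
\]
The constant $\VO$ is the supremum of $\robs/\run$ over all $F$, $G$ and $\mu$ with $0<\run<\infty$.

The next lemma collects all that we need about the buyer.
\begin{lemma}
\label{lem:buyer}
Suppose that $t=t_p(v,\tau)$ is finite. Then:
\begin{enumerate}
\item[(a)] $t_p(v,\tau')=t$ for all $\tau'\in[\tau,t]$;
\item[(b)] $p(s)>p(t)$ for all $s\in[\tau,t)$;
\item[(c)] $v-p(t)\ge e^{-\mu d}(v-p(t+d))$ for all $d\ge0$.
\end{enumerate}
Conversely, if a time $t\ge\tau$ has $p(t)\le v$ and satisfies (c), then $t_p(v,\tau)\le t$.
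\end{lemma}
\begin{proof}
A later arrival multiplies all remaining utilities by the same factor, which gives (a). An earlier time with a price of at most $p(t)$ would be at least as good as $t$, which gives (b). Finally, (c) says that no later time is better than $t$. This holds at a maximizer. Whenever it holds at a time when the buyer can afford the item, the earliest maximizer is no later than that time.
\end{proof}

\section{Nested sales lose a factor of less than 2.38}
\label{sec:upper}
In this section we convert a markdown for an observed buyer into a periodic path.

\begin{theorem}
\label{thm:upper}
For all $F$, $G$ and $\mu$, we have $\robs\le 2.377\,\run$.
\end{theorem}

\subsection{Notation and basic facts}
Fix a price path $p$ and write $t_v=t_p(v,0)$. Replacing $p$ by its running minimum changes neither the purchase time nor the payment of a buyer who arrives at time $0$. We may therefore assume that $p$ is nonincreasing.

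Fix a pause length $w>0$. A \emph{sale of depth $T$} holds the price $p(0)$ for $w$ units of time, and then follows $p(s)$ for $s\in[0,T]$. We call $s$ the \emph{stage} of the sale, and regard the pause as stage $0$. A \emph{cycle} is a sequence of sales with depths $T_1,\dots,T_N$, of which the last is the deepest. Its length is $L=Nw+\sum_jT_j$. Repeating the cycle forever gives a periodic path $q$. The instant between two sales belongs to the one that is ending, so $q$ is lower semicontinuous.

For $t\in[0,T_N]$, say that sale $j$ is \emph{alive} at stage $t$ if $T_j\ge t$. The \emph{window} of such a sale begins just after the previous alive sale ends, or just after the start of the cycle if there is none. It finishes $w+t$ units of time after sale $j$ begins. Let $h_j(t)$ be its length, and define the \emph{coverage} of stage $t$ by
\[
Y(t)=\sum_{j:\,T_j\ge t}\left(1-e^{-h_j(t)}\right).
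\]

\begin{lemma}
\label{lem:cover}
Every cycle satisfies
\[
\int_0^L\Rev(q,\tau)\,d\tau\ \ge\ \E_v\left[Y(t_v)\,p(t_v)\,\mathbf 1\{t_v\le T_N\}\right].
\]
\end{lemma}
\begin{proof}
Fix $v$ with $t=t_v\le T_N$. Consider a window for stage $t$, with length $h$ and right endpoint $b$. Then $q(b)=p(t)\le v$. The stage never increases faster than time does, so $q(b+d)\ge p(t+d)$ for all $d\ge0$. Condition (c) of Lemma~\ref{lem:buyer} holds for $p$ at time $t$, and hence it holds for $q$ at time $b$. Thus a buyer with value $v$ who arrives in the window purchases by time $b$.

All stages within the window are at most $t$, so he pays at least $p(t)$. Arrivals in the window therefore contribute at least
\[
\int_{b-h}^b e^{-(b-\tau)}p(t)\,d\tau=(1-e^{-h})\,p(t).
\]
The windows for stage $t$ are disjoint. We sum over them and take the expectation over $v$.
\end{proof}

An observed buyer with value $v$ contributes $e^{-t_v}p(t_v)$. So we want a short cycle whose coverage is proportional to $e^{-t}$. This goal no longer involves $F$, $\mu$ or $p$.

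\subsection{A cycle that treats all types equally}
We use $N=2^K$ sales with random depths. The stages are divided into $K$ phases, and half of the remaining sales end during each phase.

Let $m_0=1/10$ and $w=\ln(10/9)$, so that $1-e^{-w}=m_0$. Given $m_k\in(0,1)$, define
\begin{equation}
\label{eq:rec}
g_k(s)=\exp\left(-\int_0^s\frac{du}{\big(1-(1-m_k)e^{-u}\big)^2}\right),
\qquad g_k(D_k)=\frac12,
\qquad m_{k+1}=2m_ke^{-D_k}.
\end{equation}
The middle equation defines $D_k$. Since the integrand is at least $1$, we have $D_k\le\ln2$. The induction in Lemma~\ref{lem:equal} below shows that $m_{k+1}\in(0,1)$, so the recursion can continue. Phase $k$ consists of the stages in $[t_k,t_{k+1}]$, where $t_k=D_0+\dots+D_{k-1}$. Note that
\begin{equation}
\label{eq:mk}
m_k=2^km_0e^{-t_k}.
\end{equation}

The last sale has depth $t_K$. Every other index $j$ is an odd multiple of $2^k$ for some $k<K$, and we give that sale depth $T_j=t_k+S_j$. The variables $S_j\in[0,D_k]$ are independent, with
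\[
\Prob[S_j\ge s]=2g_k(s)-1 .
\]
With probability one, the sales alive at stage $t_k$ are those whose indices are multiples of $2^k$.

\begin{lemma}
\label{lem:equal}
For every $t\in[0,t_K]$, we have $\E[Y(t)]=2^Km_0e^{-t}$.
\end{lemma}
\begin{proof}
We show by induction that the $2^{K-k}$ window lengths at stage $t_k$ are independent and identically distributed, depend only on the random variables of earlier phases, and satisfy $\E[1-e^{-h}]=m_k$. For $k=0$ they all equal $w$.

Assume the claim for some $k<K$, and write $g=g_k$ and $\phi=1-m_k$. Group the sales alive at stage $t_k$ into consecutive pairs. Consider a pair whose windows at that stage have lengths $h$ and $h'$. The first sale has depth $t_k+S$, where $S$ is independent of $h$ and $h'$. The second is alive throughout the phase. At stage $t_k+s$, the pair contributes
\[
\begin{cases}
(1-e^{-h-s})+(1-e^{-h'-s}) & \text{if } S\ge s,\\
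1-e^{-(h+S)-(h'+s)} & \text{if } S<s
\end{cases}
\]
to the coverage, because in the second case the two windows have merged. Let $Z(s)$ be the expected contribution. The density of $S$ is $-2g'$, so
\[
e^sZ(s)=2(e^s-\phi)(2g(s)-1)-2\int_0^s\left(e^s-\phi^2e^{-u}\right)g'(u)\,du .
\]
Differentiating and using~\eqref{eq:rec}, we get
\[
\frac{d}{ds}\big(e^sZ(s)\big)=2e^s\left(g(s)+g'(s)(1-\phi e^{-s})^2\right)=0.
\]
Hence $Z(s)=2m_ke^{-s}$. There are $2^{K-k-1}$ pairs, so~\eqref{eq:mk} gives the claimed coverage throughout phase $k$.

At $s=D_k$ every pair has merged with probability one. The merged windows are identically distributed and depend on disjoint sets of random variables. Each satisfies $\E[1-e^{-h}]=Z(D_k)=m_{k+1}$. In particular $m_{k+1}\in(0,1)$, and the induction is complete.
\end{proof}

\begin{lemma}
\label{lem:length}
The cycle satisfies $\E[L]\le 2.377\cdot 2^Km_0$.
\end{lemma}
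\begin{proof}
The expected number of sales alive at stage $t_k+s$ is $2^{K-k}g_k(s)$. Integrating over the stages gives
\[
\E[L]=2^K\left(w+\sum_{k<K}2^{-k}\int_0^{D_k}g_k(s)\,ds\right).
\]
The integrand in~\eqref{eq:rec} is decreasing, so $\ln g_k$ is convex. It follows that $g_k(s)\le2^{-s/D_k}$ on $[0,D_k]$, and therefore $\int_0^{D_k}g_k\le D_k/(2\ln2)$. In Appendix~\ref{sec:app} we check that $\sum_{k\ge0}2^{-k}D_k<0.1834$. Thus
\[
2^{-K}\E[L]\le\ln\frac{10}{9}+\frac{0.1834}{2\ln2}<0.2377.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A_K=\E_v[e^{-t_v}p(t_v)\mathbf 1\{t_v\le t_K\}]$. By Lemmas~\ref{lem:cover}, \ref{lem:equal} and~\ref{lem:length},
\[
\E\left[\int_0^L\Rev(q,\tau)\,d\tau\right]\ge2^Km_0A_K\ge\frac{A_K}{2.377}\,\E[L].
\]
So some realization of the cycle has $\frac1L\int_0^L\Rev(q,\tau)\,d\tau\ge A_K/2.377$. Fix this realization, and let $q_a(t)=q(t+a)$ with $a$ uniform on $[0,L]$. We have $\Rev(q_a,\tau)=\Rev(q,\tau+a)$, which has period $L$ in $\tau$. Therefore
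\begin{equation}
\label{eq:every}
\E_a[\Rev(q_a,\tau)]\ge \frac{A_K}{2.377}\qquad\text{for every }\tau\ge0.
\end{equation}
Multiply by $e^{-\tau}$ and average over $G$. The best shift is at least as good as a random one, so $\run\ge\E[e^{-\tau}]A_K/2.377$.

Since $m_K<1$, Equation~\eqref{eq:mk} shows that $t_K\to\infty$. Hence $A_K\to\Rev(p,0)$. Taking the supremum over $p$ proves the theorem.
\end{proof}

\begin{remark}
By~\eqref{eq:every}, a seller who shifts her path at random does not need to know $G$. The randomness hides nothing from the buyer, who is told the entire realized path.
\end{remark}

\begin{remark}
Lemma~\ref{lem:cover} treats one buyer type at a time, and the cycle distribution does not depend on $\mu$. So Theorem~\ref{thm:upper} also holds when the buyer's discount rate is private and arbitrarily correlated with his value.
\end{remark}

\section{Every price path can lose a factor of more than 2.32}
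\label{sec:lower}
We now show that the guarantee of Section~\ref{sec:upper} is close to the best possible.

\begin{theorem}
\label{thm:lower}
We have $\VO\ge C^*>2.32$, even for value distributions with finite support.
\end{theorem}

Our instances have a very impatient buyer and many widely separated values. Let $v_i=\mu^{-i}$ for $i\ge1$. Given positive weights $R_1,\dots,R_N$, the buyer has \emph{type} $i\le N$, that is, value $v_i$, with probability
\[
\frac{c\,R_i}{\mu\,v_i},
\]
where $c$ is the normalizing constant. If type $i$ pays his full value without delay, he contributes $cR_i/\mu$ to the revenue. We first bound the revenue of an arbitrary path in terms of the weights, and then choose the weights.

\subsection{Charging revenue to time}
A profitable sale to type $i$ needs two intervals of time. Before the sale, buyers of type $i$ must accumulate for some time $h$. After the sale, the price must stay high for some time $x/\mu$, or they would prefer to wait. The sale then earns at most about $(cR_i/\mu)(1-e^{-h})(1-e^{-x})$. We charge this amount to the two intervals.

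\begin{lemma}
\label{lem:charge}
Suppose that the numbers $\beta_i,\lambda_i\ge0$ and $\Lambda$ satisfy, for every $i\le N$,
\begin{align}
R_i(1-e^{-h})(1-e^{-x})&\le\beta_ih+\lambda_ix\qquad\text{for all }h,x\ge0,\label{eq:dual1}\\
\lambda_i+\frac1\mu\sum_{j\ge i}\beta_j&\le\Lambda.\label{eq:dual2}
\end{align}
Let $\theta=\mu^{-1/2}$, $Q=\sum_iR_i/\mu$, and
\[
\eta=Q\left(\mu^{-1}+e^{-\sqrt\mu}\right)+\left(\theta+\mu^{-1}\right)\max_iR_i .
\]
Then for every price path $p$ and every $H>0$,
\[
\frac1c\int_0^H\Rev(p,\tau)\,d\tau\le\Lambda(H+\theta)+\eta H+Q.
\]
\end{lemma}
\begin{proof}
We measure revenue in units of $c$. Suppose that type $i$ arrives at $\tau$ and purchases at $t$. Set $x_i(t)=0$ if $p(t)\le v_{i+1}$, and otherwise set
\[
x_i(t)=\min\left\{\sqrt\mu,\ \ln\frac{v_i-v_{i+1}}{v_i-p(t)}\right\}>0,
\]
where the logarithm is infinite if $p(t)=v_i$. In either case,
\begin{equation}
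\label{eq:price}
\frac{p(t)}{v_i}\le\left(1-e^{-x_i(t)}\right)+\mu^{-1}+e^{-\sqrt\mu}.
\end{equation}
If $x_i(t)>0$, then
\begin{equation}
\label{eq:high}
p(s)>v_{i+1}\qquad\text{for all }s\in\big[\tau,\ t+x_i(t)/\mu\big).
\end{equation}
For $s\le t$ this follows from Lemma~\ref{lem:buyer}(b). If $s>t$ and $p(s)\le v_{i+1}$, then Lemma~\ref{lem:buyer}(c) gives $v_i-p(t)\ge e^{-\mu(s-t)}(v_i-v_{i+1})$, and so $\mu(s-t)\ge x_i(t)$.

The last two terms of~\eqref{eq:price} contribute at most $Q(\mu^{-1}+e^{-\sqrt\mu})H$ in total. It remains to bound
\[
\frac{R_i}{\mu}\,e^{-(t-\tau)}\left(1-e^{-x_i(t)}\right),
\]
summed over $i$ and integrated over $\tau\in[0,H]$. Only purchases with $x_i(t)>0$ matter, and we divide them into three groups.

\smallskip\noindent
{\bf Late purchases.} Those with $t>H$ contribute at most $Q\int_0^He^{-(H-\tau)}d\tau\le Q$.

\smallskip\noindent
{\bf Quick purchases.} Fix $\tau$ and consider the purchases with $t\le\tau+\theta$. If types $i<j$ purchase at times $t$ and $t'$, then $p(t')\le v_{i+1}$, so $t'\ge t+x_i(t)/\mu$ by~\eqref{eq:high}. Thus the values $x_i(t)$ of all these purchases except the last one sum to at most $\mu\theta$. The terms $1-e^{-x_i(t)}$ then sum to at most $\mu\theta+1$. After integrating over $\tau$, this group contributes at most $H(\theta+\mu^{-1})\max_iR_i$.

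\smallskip\noindent
{\bf The remaining purchases.} Call $(i,t)$ a \emph{batch} if $t\le H$, some arrival $\tau<t-\theta$ of type $i$ purchases at $t$, and $x=x_i(t)>0$. By Lemma~\ref{lem:buyer}(a), the arrival times from which type $i$ purchases at $t$ form an interval whose right endpoint is $t$ and which contains $t$. We call it the \emph{arrival interval} of the batch, and write its length as $\theta+h$ with $h>0$. Distinct batches of the same type have disjoint arrival intervals, so there are finitely many batches.

Associate with the batch the intervals
\[
J=(t-h,\,t),\qquad B=(t,\,t+x/\mu).
\]
Both lie in $[0,H+\theta]$, and $|B|\le\theta$. By~\eqref{eq:dual1}, the purchases in the batch that are not quick contribute
\[
\frac{R_i}{\mu}(1-e^{-x})\int_\theta^{\theta+h}e^{-u}\,du
\ \le\ \frac{R_i}{\mu}(1-e^{-x})(1-e^{-h})
\ \le\ \frac{\beta_i}{\mu}\,|J|+\lambda_i\,|B| .
\]
So we charge the points of $J$ at rate $\beta_i/\mu$ and the points of $B$ at rate $\lambda_i$. It suffices to show that no point is charged at a total rate above $\Lambda$. We use three facts.
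\begin{enumerate}
\item \emph{The $J$-intervals of one type are disjoint.} They are contained in disjoint arrival intervals.

\item \emph{The $B$-interval of a batch $(i,t)$ does not meet the $J$-interval of a batch $(j,t')$ with $j<i$.} If a point $s$ lay in both, then $s-\theta<t<s$, and so $t$ would lie in the arrival interval of $(j,t')$. By~\eqref{eq:high} we would have $p(t)>v_{j+1}\ge v_i$. This is impossible, since type $i$ purchases at $t$.

\item \emph{All $B$-intervals are disjoint.} Suppose that batches $(i,t)$ and $(j,t')$ satisfy $t\le t'<t+x_i(t)/\mu$. By~\eqref{eq:high}, $v_j\ge p(t')>v_{i+1}$, so $j\le i$. Also $t'-\theta<t\le t'$, so $t$ lies in the arrival interval of $(j,t')$. This gives $v_i\ge p(t)>v_{j+1}$, so $i\le j$. Hence $i=j$. Both arrival intervals contain $t$, so the two batches are the same.
\end{enumerate}
A point in a $B$-interval of type $i$ is therefore charged at rate at most $\lambda_i+\sum_{j\ge i}\beta_j/\mu$. Any other point is charged at rate at most $\sum_{j\ge1}\beta_j/\mu$. Both rates are at most $\Lambda$ by~\eqref{eq:dual2}. The third group thus contributes at most $\Lambda(H+\theta)$, and adding the contributions proves the lemma.
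\end{proof}

The next lemma supplies solutions of~\eqref{eq:dual1}. Let $a(h)=h/(e^h-1)$, which decreases continuously from $1$ to $0$ on $(0,\infty)$. For $h>0$, let $\xi(h)>0$ be the unique solution of
\[
a(h)+a(\xi(h))=1.
\]

\begin{lemma}
\label{lem:amgm}
Let $h,\lambda>0$ and $x=\xi(h)$, and put
\[
R=\frac{\lambda e^{x}}{1-e^{-h}},\qquad\beta=\frac{\lambda x}{e^h-1-h}.
\]
Then $R(1-e^{-x})=\beta e^h$, and $R(1-e^{-h'})(1-e^{-x'})\le\beta h'+\lambda x'$ for all $h',x'\ge0$.
\end{lemma}
\begin{proof}
The definition of $\xi$ gives $e^x-1=x(e^h-1)/(e^h-1-h)$. Hence
\[
Z:=R(1-e^{-h})(1-e^{-x})=\lambda(e^x-1)=\beta(e^h-1),
\]
which implies the first claim. The derivative of $\ln(1-e^{-h})$ with respect to $\ln h$ is $a(h)$, and this is decreasing. By concavity, $1-e^{-h'}\le(1-e^{-h})(h'/h)^{a(h)}$, and likewise for $x'$. The two exponents sum to $1$, so the weighted AM--GM inequality gives
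\[
R(1-e^{-h'})(1-e^{-x'})\le Z\left(\frac{h'}{h}\right)^{a(h)}\left(\frac{x'}{x}\right)^{a(x)}
\le Z\left(\frac{h'}{e^h-1}+\frac{x'}{e^x-1}\right)=\beta h'+\lambda x'.\qedhere
\]
\end{proof}

\subsection{The hard instances}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
{\bf Choice of weights.} Fix $h_0>0$ and $T>0$. Let $h(t)$ solve
\[
\dot h=\frac{(1+h)(e^h-1)}{e^h-1-h},\qquad h(0)=h_0.
\]
The right side is positive and grows linearly in $h$, so the solution is increasing and exists for all $t\ge0$. Define
\[
\lambda(t)=\exp\left(-\int_{h(t)}^\infty\frac{ds}{(1+s)(e^s-1)}\right)\le1,
\qquad
W(t)=\frac{\lambda(t)}{1-e^{-h(t)}}.
\]
Since $-\ln(1-e^{-h})=\int_h^\infty ds/(e^s-1)$, we have
\begin{equation}
\label{eq:W}
W(t)=\exp\left(\int_{h(t)}^\infty\frac{s\,ds}{(1+s)(e^s-1)}\right)\le C^*.
\end{equation}
Differentiation gives
\begin{equation}
\label{eq:ode}
\dot\lambda=\frac{\lambda}{e^h-1-h},\qquad
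\dot W=-\frac{hW}{e^h-1-h},\qquad
W-\dot W=e^h\dot\lambda .
\end{equation}

For large $\mu$, define times $s_1=0$ and $s_{i+1}=s_i+x_i/\mu$, where $x_i=\xi(h(s_i))$. Let $N$ be the last index with $s_N<T$. Put $\lambda_i=\lambda(s_i)$, and let $R_i$ and $\beta_i$ be given by Lemma~\ref{lem:amgm} for the pair $(h(s_i),\lambda_i)$. The numbers $x_i$ and $R_i$ lie between positive constants that depend only on $h_0$ and $T$. So as $\mu\to\infty$, the mesh of the times $s_i$ tends to zero, $Q$ stays bounded, and $\eta\to0$. Below, $o(1)$ refers to this limit.

\smallskip\noindent
{\bf Revenue with observed arrivals.} Let $p^*$ equal $(1-e^{-x_i})v_i$ on $[s_i,s_{i+1})$, with the last price continued forever. For large $\mu$ the $i$th price exceeds $v_{i+1}$. Then $p^*$ is nonincreasing and lower semicontinuous, and type $i$ cannot afford the item before $s_i$. Measured at time $s_i$, his utility is $e^{-x_i}v_i$ if he purchases then, and less than $e^{-x_i}v_i$ if he waits until $s_{i+1}$ or later. So he purchases at $s_i$.

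By~\eqref{eq:ode} we have $\beta_i/\mu=\dot\lambda(s_i)(s_{i+1}-s_i)$. Using the first claim of Lemma~\ref{lem:amgm}, we get
\begin{align*}
\frac1c\Rev(p^*,0)&=\sum_{i\le N}e^{-s_i}\,\frac{R_i}{\mu}(1-e^{-x_i})
=\sum_{i\le N}e^{-s_i}e^{h(s_i)}\dot\lambda(s_i)(s_{i+1}-s_i)\\
&=\int_0^Te^{-t}(W-\dot W)\,dt+o(1)
=W(0)-e^{-T}W(T)+o(1).
\end{align*}

\smallskip\noindent
{\bf Revenue with unobserved arrivals.} Condition~\eqref{eq:dual1} holds by Lemma~\ref{lem:amgm}. Also, uniformly in $i$,
\[
\lambda_i+\frac1\mu\sum_{j\ge i}\beta_j=\lambda(s_i)+\int_{s_i}^T\dot\lambda\,dt+o(1)=\lambda(T)+o(1).
\]
So~\eqref{eq:dual2} holds with $\Lambda=1+o(1)$. Let $G$ have density $e^\tau/(e^H-1)$ on $[0,H]$. Then $\E[e^{-\tau}]=H/(e^H-1)$, and Lemma~\ref{lem:charge} gives
\[
\run=\frac{1}{e^H-1}\sup_p\int_0^H\Rev(p,\tau)\,d\tau
\le c\,\E[e^{-\tau}]\left(\Lambda+\eta+\frac{\Lambda\theta+Q}{H}\right).
\]

Letting $H\to\infty$ and then $\mu\to\infty$, we obtain $\VO\ge W(0)-e^{-T}W(T)$. Now let $T\to\infty$ and then $h_0\to0$. By~\eqref{eq:W}, this bound tends to $C^*$. Appendix~\ref{sec:app} verifies that $C^*>2.32$.
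\end{proof}

\begin{remark}
The proof suggests where the remaining gap comes from. Its charges are tight only if every type is served at its own regular interval $h(s_i)$, and these intervals vary gradually with $i$. In a nested schedule, the interval of a lower type must contain a whole number of intervals of a higher type. The lower bound ignores this restriction, while the upper bound pays for it.
\end{remark}

\section{Conclusions}
\label{sec:con}
Observing a buyer's arrival can multiply the seller's revenue by more than $2.32$, and never by as much as $2.38$. A public schedule of nested sales attains the upper bound without any knowledge of when buyers come.

Several questions remain. (1) What is the exact value of $\VO$? (2) Our hard instances have irregular distributions with a very wide support. How much smaller is the constant for regular distributions? (3) They also have $\mu\to\infty$. How does the worst case depend on the ratio of the two discount rates? (4) What is the value of observability when several buyers compete for a limited stock?

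\appendix
\section{Evaluating the two constants}
\label{sec:app}

\paragraph{The upper bound.} Put $z_k=m_k/(1-m_k)$. The substitution $z=e^u/(1-m_k)-1$ turns the integral in~\eqref{eq:rec} into $\int(z^{-1}+z^{-2})\,dz$. So if $y_k$ is the unique solution of
\[
\ln y_k-\frac1{y_k}=\ln z_k-\frac1{z_k}+\ln2,
\]
then
\[
D_k=\ln\frac{1+y_k}{1+z_k},\qquad m_{k+1}=\frac{2z_k}{1+y_k}.
\]
The first five steps are as follows. The entries are rounded, and the last column gives the bounds that we use.
\begin{center}
\begin{tabular}{c|cccc|c}
$k$ & $m_k$ & $z_k$ & $y_k$ & $D_k$ & upper bound on $D_k$\\
\hline
0 & 0.10000 & 0.11111 & 0.11935 & 0.0074 & 0.0075\\
1 & 0.19853 & 0.24770 & 0.28656 & 0.0307 & 0.031\\
2 & 0.38506 & 0.62618 & 0.8373 & 0.122 & 0.123\\
3 & 0.68164 & 2.1411 & 3.556 & 0.372 & 0.373\\
4 & 0.9399 & 15.64 & 30.33 & 0.633 & 0.634
\end{tabular}
\end{center}
Using $D_k\le\ln2$ for $k\ge5$, we get
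\[
\sum_{k\ge0}2^{-k}D_k\le0.0075+\frac{0.031}{2}+\frac{0.123}{4}+\frac{0.373}{8}+\frac{0.634}{16}+\frac{\ln2}{16}<0.1834.
\]

\paragraph{The lower bound.} Expanding $1/(e^h-1)$ as a geometric series gives
\[
\ln C^*=\sum_{k\ge1}I_k,\qquad
I_k=\int_0^\infty\frac{he^{-kh}}{1+h}\,dh=\frac1k-e^kE_1(k),
\]
where $E_1$ is the exponential integral~\cite{AS64}. For $k=1,\dots,6$, the values $e^kE_1(k)$ are at most
\[
0.59635,\quad 0.36133,\quad 0.26209,\quad 0.20635,\quad 0.17043,\quad 0.14527.
\]
Hence $I_1+\dots+I_6\ge2.45-1.74182=0.70818$. The function $k^2he^{-kh}$ is a probability density with mean $2/k$, so Jensen's inequality gives $I_k\ge1/(k(k+2))$. Thus $\sum_{k\ge7}I_k\ge15/112>0.13392$. Altogether, $\ln C^*>0.8421>\ln2.32$.

\end{document}
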